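\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\ep{\varepsilon}
\def\pa{\partial}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\fg{\mathfrak{g}}
\def\bu{{\bf u}}
\def\be{{\bf e}}

\begin{document}

\noindent{\LARGE\bf Which (2+1)-dimensional hydrodynamic type systems have integrable dispersive deformations}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract}

Ferapontov and Moro conjectured that every integrable dispersionless system in $2+1$ dimensions has a dispersive deformation which inherits its hydrodynamic reductions. We find a necessary and sufficient condition for this, valid to all orders. It applies to all two-component systems with a pseudopotential and an irreducible dispersion conic, and to $n$-component systems of hypergeometric type. The same condition decides whether the pseudopotential can be quantized. In the general four-parameter family of two-component systems it holds for exactly 18 unordered sets of exponents, so the conjecture is false. We also find the dispersion relation of every such deformation.

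\newpage
\centerline{\Large\bf Introduction}
\medskip

Our subject is the following question of Zakharov \cite{Z}. Given an integrable system
\begin{equation}\label{sys}
\bu_t=A(\bu)\,\bu_x+B(\bu)\,\bu_y,\qquad \bu=(u_1,\dots,u_n),
\end{equation}
can one add dispersion to it without losing integrability? Zakharov proposed to quantize the pseudopotential of (\ref{sys}). This has been done for polynomial, rational and some other simple pseudopotentials, see \cite{Z,St,BS,XFP}. Ferapontov and Moro \cite{FM} proposed to require instead that all hydrodynamic reductions of (\ref{sys}) survive the deformation. They conjectured that every integrable dispersionless system can be deformed in this way.

Their method has led to classifications of equations of low order and prescribed shape \cite{FMN,HN}. The closest result to ours is in \cite{FNS}. It is shown there, for a class of two-component Hamiltonian systems, that a generic Hamiltonian has no nontrivial local Hamiltonian deformation at order $\ep^2$. This does not decide the conjecture: as noted in \cite{FNS}, the KP equation itself lies outside that class of deformations. We know of no earlier criterion that is valid to all orders.

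We obtain one from the construction of Odesskii \cite{O}. He writes the pseudopotential as $(\Psi_y,\Psi_x,\Psi_t)=P(\zeta,\bu)$ with
$$P_\zeta=W\phi,$$
where $\phi$ is a triple of polynomials of degree $n$ in $\zeta$ and $W$ is a multivalued scalar factor. The compatibility condition turns out to be a fixed function times a polynomial of degree $n-1$, and so it amounts to exactly $n$ equations. We show that this count can be repeated at every order in $\ep$ when $W^{-2}$ is a polynomial, and that otherwise there is no integrable dispersive deformation.

\medskip
{\bf Theorem.} {\it For an integrable system (\ref{sys}) with a hypergeometric pseudopotential the following conditions are equivalent:

{\rm(a)} $W^{-2}$ is a polynomial in $\zeta$ of degree at most $2n+4$;

{\rm(b)} the pseudopotential can be quantized;

{\rm(c)} some dispersive deformation of (\ref{sys}) inherits all reductions;

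{\rm(d)} some dispersive deformation of (\ref{sys}) inherits all two-component reductions.

\noindent If they hold, then one deformation serves for both {\rm(b)} and {\rm(c)}. For any deformation as in {\rm(d)} there is a constant $c\ne0$ such that its dispersion relation is parametrized by
\begin{equation}\label{law}
k=\frac{P(\xi+c\ep\kappa/2)-P(\xi-c\ep\kappa/2)}{c\ep},
\end{equation}
where $P$ is regarded as a function of $\xi=\Psi_y$.}
\medskip

As in \cite{FM}, deformations are formal series in $\ep$. We call a deformation dispersive if it changes the dispersion relation of the linearized system, as do all the soliton equations listed in \cite{FMN}. For $n=2$ every pseudopotential is hypergeometric.

The paper is arranged as follows. Section 1 contains the definitions. In Section 2 we quantize the pseudopotential, and in Section 3 we deform the reductions. In Section 4 we prove that (a) is necessary and finish the proof of the Theorem. Section 5 treats two-component systems and gives explicit counterexamples to the conjecture.

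\section{Pseudopotentials, reductions and deformations}

All functions are holomorphic, $n\ge2$, and $\bu$ ranges over a small polydisc about a generic point $\bu^0$. Components of three-dimensional vectors are numbered $0,1,2$ and correspond to $y,x,t$. We assume throughout that the polynomial
$$Q(k)=\det(k_2-k_1A-k_0B)$$
is irreducible. The curve $Q=0$ is the dispersion curve.

The equations $\Psi_x=g(\xi,\bu)$, $\Psi_t=f(\xi,\bu)$, where $\xi=\Psi_y$, form a {\it pseudopotential} if $g_{u_1},\dots,g_{u_n}$ are linearly independent functions of $\xi$ and
\begin{equation}\label{lax0}
D_tg-D_xf+g_\xi D_yf-f_\xi D_yg=0
\end{equation}
by virtue of (\ref{sys}). Total derivatives are taken at fixed $\xi$. Put $P=(\xi,g,f)$ and $\ell=P_\xi$. In terms of the row vectors $g_\bu,f_\bu$, equation (\ref{lax0}) reads
\begin{equation}\label{rows}
f_\bu=g_\bu A,\qquad g_\bu(f_\xi-g_\xi A-B)=0.
\end{equation}
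In particular $Q(\ell)=0$.

A {\it form of degree $d$} is a polynomial in $\zeta$ of degree at most $d$ with coefficients depending on $\bu$. We regard it as a section of $\cO(d)$ on the Riemann sphere, so it may vanish at infinity. Conditions at infinity are understood in the coordinate $1/\zeta$.

We call a pseudopotential {\it hypergeometric} if there are a parametrization $P(\zeta,\bu)$ and a form $\Delta\ne0$ of degree $n+3$ with the following properties.

(H1) $P$ is a multivalued holomorphic function outside $\Delta=0$, and
$$P_\zeta=W\phi,\qquad P_{u_i}=W\rho_i,$$
where $W\ne0$ outside $\Delta=0$. Here $\phi$ is a triple of forms of degree $n$ without common zeros, and the $\rho_i$ are triples of forms of degree $n+2$.

(H2) The vector products $\phi\times\rho_i$ are divisible by $\Delta$.

\noindent A linear change of $y,x,t$ acts linearly on $P$. We make such a change once and for all, so that $\phi_0$ and $\Delta$ have no common zeros. The derivative in $u_i$ at fixed $\xi$ is $\nabla_i=\pa_{u_i}-(\rho_{i0}/\phi_0)\pa_\zeta$.

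(H3) At each zero of $\Delta$ the functions $\nabla_i\Delta/\Delta$ are holomorphic, and $\phi$ is a smooth point of the dispersion curve which is not a flex.

The map $\phi$ is the normalization of the dispersion curve, because $Q$ is irreducible of degree $n$. Since $Q(0,0,1)\ne0$, the forms $\phi_0,\phi_1$ have no common zeros. By (H2),
\begin{equation}\label{gu}
g_{u_i}=W\Delta\,\nu_i/\phi_0,\qquad f_{u_i}=W\Delta\,\tilde\nu_i/\phi_0,
\end{equation}
where $\nu_i,\tilde\nu_i$ are forms of degree $n-1$. The $\nu_i$ are a basis of the space of such forms. We denote by $L$ the sheaf of multivalued functions $W\Delta h$, where $h$ is a local section of $\cO(-1)$. Thus $L\cong\cO(-1)$.

\medskip
{\bf Example 1.} For the systems of \cite{O},
$$W=\zeta^{-s_1}(\zeta-1)^{-s_2}\prod_{i=1}^n(\zeta-u_i)^{-s_{i+2}},\qquad
\Delta=\zeta(\zeta-1)\prod_{i=1}^n(\zeta-u_i),$$
and $\rho_i=-\phi(u_i)\Delta/((\zeta-u_i)\Delta_\zeta(u_i))$. The triple $\phi$ solves a linear system in $\bu$ and is arbitrary at $\bu^0$. For a generic triple (H1)--(H3) follow at once from these formulas. Put $s_{n+3}=n+2-s_1-\dots-s_{n+2}$. Condition (a) says that all the numbers $2s_j$ are nonnegative integers.
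\medskip

An $N$-component {\it reduction} is a pair of commuting systems
\begin{equation}\label{red}
R^i_x=\mu^i(R)R^i_y,\qquad R^i_t=\lambda^i(R)R^i_y,\qquad i=1,\dots,N,
\end{equation}
together with a map $\bu=U(R)$ taking their common solutions to solutions of (\ref{sys}). Put $\pa_i=\pa/\pa R^i$ and $\ell_i=(1,\mu^i,\lambda^i)$. Then $(\lambda^i-\mu^iA-B)\pa_iU=0$. Reductions are always assumed nondegenerate: $\pa_iU\ne0$, the $\ell_i=\ell(\zeta_i)$ are distinct smooth points of the dispersion curve, and $\Delta(\zeta_i)\ne0$. The last condition excludes linearly degenerate waves, as is done in \cite{FMN}.

The system (\ref{sys}) is {\it integrable} \cite{FK1} if for each $N$ it has reductions through a generic point with $\zeta_i$ prescribed as a generic function on the $R^i$-axis. We shall use this only for $N=2$. The systems of Example 1 are integrable \cite{OS}.

\medskip
{\bf Lemma 1.} Let $\ell_*=\ell(\zeta_*)=(1,\mu,\lambda)$ be a smooth point of the dispersion curve with $\Delta(\zeta_*)\ne0$. Let $\be\ne0$ be a null vector of $\lambda-\mu A-B$. Then the derivative of $P$ along $\be$ at fixed $\xi$ is
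\begin{equation}\label{ker}
\pa_\be P=v\,(\ell_*-\ell),\qquad v=\frac{C\,W\Delta}{\zeta-\zeta_*},
\end{equation}
where $C\ne0$ does not depend on $\zeta$.

{\bf Proof.} Putting $\bu_y=\be$, $\bu_x=\mu\be$ in (\ref{lax0}) gives $(\lambda-f_\xi)\pa_\be g=(\mu-g_\xi)\pa_\be f$. This is the first formula. By (\ref{gu}),
$$\frac{v}{W\Delta}=\frac{\sum e_i\nu_i}{\mu\phi_0-\phi_1}=\frac{\sum e_i\tilde\nu_i}{\lambda\phi_0-\phi_2}.$$
The greatest common divisor of the denominators is $\zeta-\zeta_*$. So this is a nonzero section of $\cO(-1)$ with at most a simple pole at $\zeta_*$. $\square$
\medskip

For a reduction let $v_i$ be the function (\ref{ker}) with $\be=\pa_iU$, and let $\xi_i=\xi(\zeta_i)$. The polar part of $v_i$ at $\xi_i$ is $w_i/(\xi_i-\xi)$ with $w_i\neq0$. The L\"owner vector fields $V_i=\pa_i+v_i\pa_\xi$ satisfy $V_iP=v_i\ell_i$. The next lemma goes back to Gibbons and Tsarev \cite{GT}.

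\medskip
{\bf Lemma 2.} The fields $V_i$ commute. If $\Gamma=(\pa_\xi v_2)(\xi_1)$, then
\begin{equation}\label{gt}
\pa_2\xi_1=v_2(\xi_1),\qquad \pa_2w_1=2\Gamma w_1,\qquad \pa_2\ell_1=\Gamma(\ell_2-\ell_1).
\end{equation}

{\bf Proof.} By (\ref{lax0}) the operators $D_x-g_\xi D_y+(D_yg)\pa_\xi$ and $D_t-f_\xi D_y+(D_yf)\pa_\xi$ commute. On functions of $\xi,R$ they act as $\sum(\mu^i-g_\xi)R^i_yV_i$ and $\sum(\lambda^i-f_\xi)R^i_yV_i$. In their commutator the coefficient of $V_i$ vanishes, as one sees by applying it to $R^i$. The coefficient of $R^i_yR^j_y$ is then a nonzero multiple of $[V_i,V_j]$. The first two relations in (\ref{gt}) are the polar part of $V_1v_2=V_2v_1$ at $\xi_1$. The third is the $\xi$-derivative of $V_2P=v_2\ell_2$ at $\xi_1$. $\square$
\medskip

Let $\cA_m$ be the space of differential polynomials whose terms contain $m$ differentiations in total. Its coefficients are functions of the fields. We use $x$- and $y$-derivatives for the fields $\bu$, and $y$-derivatives for the fields $R$. A {\it series} is a formal sum $\sum\ep^ma_m$ with $a_m\in\cA_m$. For right hand sides of evolution equations, and for derivatives and brackets of series, $a_m\in\cA_{m+1}$.

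A {\it deformation} of (\ref{sys}) is a system $\bu_t=K$, where $K=A\bu_x+B\bu_y+O(\ep)$ is a series. It {\it inherits} a reduction if $U$ and the right hand sides of (\ref{red}) extend, near each point, to series such that the two flows commute and the extension of $U$ solves $\bu_t=K$.

Let $K^\circ(k_0,k_1)$ be the symbol of the linearization of $K$ at a constant $\bu$. The dispersion relation is $\cQ(k)=0$, where
$$\cQ=\det(k_2-K^\circ)=Q+\ep Q_1+\ep^2Q_2+\dots$$
Here $Q_m$ is homogeneous of degree $n+m$ and has degree less than $n$ in $k_2$. Hence $Q_m(\ell)\equiv0$ only if $Q_m=0$. The deformation is {\it dispersive} if $\cQ\ne Q$. A Miura transformation $\bu\to\bu+O(\ep)$ conjugates $K^\circ$, so a dispersive deformation is never trivial.

A series whose coefficients also depend on $\xi,\eta$ is called a {\it symbol}. Symbols are multiplied by the Moyal rule
$$a\star b=a\,\exp\frac\ep2\Big(\overleftarrow{\pa_\xi}\overrightarrow{D_y}-\overleftarrow{D_y}\overrightarrow{\pa_\xi}+\overleftarrow{\pa_\eta}\overrightarrow{D_x}-\overleftarrow{D_x}\overrightarrow{\pa_\eta}\Big)\,b,$$
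so that $\xi,\eta$ stand for $\ep D_y,\ep D_x$. Put $\{a,b\}=(a\star b-b\star a)/\ep$. A {\it quantization} of the pseudopotential consists of a deformation and symbols $\hat g(\xi)=g+O(\ep)$, $\hat f(\xi)=f+O(\ep)$, defined on some open set, such that
\begin{equation}\label{lax}
D_t\hat g-D_x\hat f+\{\hat g,\hat f\}=0.
\end{equation}
This is the compatibility condition of $\ep\psi_x=\hat g\psi$, $\ep\psi_t=\hat f\psi$.

\section{Construction of a quantum Lax pair}

In this section and the next we assume (a). Then $W$ is defined up to sign, and the branches of $P$ have the form $\pm P+\rm const$. Each term of the bracket of two symbols in $\xi$ contains an odd number of $\xi$-derivatives. Therefore, if two symbols change under a change of branch as the components of $P$ do, their bracket changes as $W$ does. Its coefficients are then sections of $L$ outside $\Delta\phi_0=0$.

We work on the product of the sphere and the polydisc. Surround the zeros of $\Delta\phi_0$ by small disjoint {\it tubes}, each a disc times the polydisc. The {\it main chart} is obtained by removing from each tube a closed subset containing its zero. For now only the zeros are removed. A {\it series over} a multivalued function $a_0$ is a symbol $a_0+\sum_{m\ge1}\ep^ma_m$ with $a_m\in L\otimes\cA_m$.

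\medskip
{\bf Lemma 3.} Let $\cN\cong\cO(d)$, $d\ge-1$, be a line bundle which coincides with $L$ on the main chart. Suppose that for each tube we have a map $T$ from series $b=\sum_{m\ge1}\ep^mb_m$, with $b_m\in\cN\otimes\cA_m$ on the tube, to series over $a_0$ on its overlap with the main chart. Suppose that
$$T(b')-T(b)=\ep^m(b'_m-b_m)+O(\ep^{m+1})\quad\text{whenever}\quad b'-b=O(\ep^m).$$
Call a series over $a_0$ on the main chart admissible if it lies in the image of each $T$. Then admissible series exist. The first nonzero coefficient of the difference of two of them is a global section of $\cN\otimes\cA_m$.

{\bf Proof.} Suppose that $a$ and the $b$'s satisfy $a-T(b)=O(\ep^m)$. The coefficients of $\ep^m$ form a \v Cech cocycle with values in $\cN\otimes\cA_m$. It is a coboundary since $H^1(\cO(d))=0$, so it can be removed by changing $a_m$ and the $b_m$. If two admissible series agree modulo $\ep^m$, then so do their $b$'s, and $a'_m-a_m=b'_m-b_m$ on each overlap. $\square$
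\medskip

We first describe the condition at a zero of $\Delta$ of multiplicity $r$. The fields $\nabla_i$ are holomorphic there and commute, so there is a local coordinate $z(\zeta,\bu)$ with $\nabla_iz=0$. By (H3) we may assume that $\Delta$ is $z^r$ times a unit. Let $2s$ be the order of vanishing of $W^{-2}$. Then $\xi$ is a function of $z$ alone, and
$$\pa_\xi=({\rm unit})\,z^s\pa_z,\qquad L=z^{r-s}\cO.$$
In particular $L$ is stable under the $\nabla_i$. If $s=0$ or $s=1/2$, fix a branch of $P$ near this point and shift $\xi$ so that it vanishes at $z=0$. For a symbol $b$ with coefficients in $L$ put
$$\iota(b)=\begin{cases}b,&s\ge1,\\ \xi^{r-1}\star(\xi^{2-2r}b)\star\xi^{r-1},&s=1/2,\\ (\xi^{-r}b)\star\xi^r,&s=0.\end{cases}$$
Let $\fg$ be the image of $\iota$. The first nonzero coefficients of $b$ and $\iota(b)$ coincide. For $r=1$ the last two cases are the algebras familiar from the CKP and modified KP hierarchies \cite{DJKM,KO}.

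Put $g^0=g(\xi,\bu^0)$ and $f^0=f(\xi,\bu^0)$. By (\ref{gu}), $g-g^0$ and $f-f^0$ are sections of $L$. The sets $g^0+\fg$ and $f^0+\fg$ do not depend on $\bu^0$, since $\iota$ fixes symbols with constant coefficients.

\medskip
{\bf Lemma 4.} The space $\fg$ is closed under total derivatives, under the bracket, and under brackets with $\xi$, $g^0$ and $f^0$.

{\bf Proof.} Total derivatives preserve $L$ and commute with $\iota$, and $\{\xi,a\}=D_ya$. We treat $g^0$; the case of $f^0$ is the same.

Let $s\ge1$. Each $\pa_\xi$ raises the exponent of $z$ by $s-1$. So a term of $\{a,b\}$ with $2j+1$ derivatives in $\xi$ lies in $z^{r-1+2j(s-1)}L$, which is contained in $L$. The bracket $\{g^0,b\}$ is a sum of multiples of $\pa_\xi^{2j+1}g^0\cdot D_y^{2j+1}b$. These lie in $L$ because $g^0_\xi\in\cO$ and $\pa_\xi^2\cO\subset\cO$.

Let $s=1/2$. Then $\cO$ consists of the even holomorphic functions of $\xi$. Hence $\fg$ consists of the symbols $p\star a\star p$, where $p=\xi^{r-1}$ and $a$ is odd and holomorphic in $\xi$. The substitution $\xi\to-\xi$ reverses the order of $\star$-products. So $a\star p^2\star b-b\star p^2\star a$ is odd if $a,b$ are odd, and $\fg$ is closed under the bracket. The symbol $g^0$ is odd up to a constant and commutes with $p$, which gives the other assertion.

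Let $s=0$. Then $\fg$ is the left ideal generated by $\xi^r$ in the algebra of holomorphic symbols. The symbol $g^0$ is holomorphic and commutes with $\xi^r$. $\square$
\medskip

Now take a tube about a zero of $\phi_0$ and fix a branch of $P$ on it. There $\xi$ is not a coordinate, but $\eta=P_1$ is, and $\xi=h(\eta,\bu)$. On the overlap both are local coordinates on the curve $\eta=g(\xi,\bu)$.

Let $I$ be the left ideal generated by $\eta-\hat g$ in the symbols defined near this curve. Division with remainder at each power of $\ep$ shows that every symbol is congruent modulo $I$ to a unique symbol in $\xi$ alone, and also to a unique symbol in $\eta$ alone. Thus $I$ has a unique generator of the form $\xi-\hat h(\eta)$, and $\hat h$ in turn determines $\hat g$. We have
\begin{equation}\label{trans}
\eta-\hat g=M\star(\xi-\hat h),\qquad M=-g_\xi+O(\ep)\ \text{ on the curve.}
\end{equation}

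We call series $\hat g$ over $g$ and $\hat f$ over $f$ {\it admissible} if

(i) $\hat g\in g^0+\fg$ and $\hat f\in f^0+\fg$ at each zero of $\Delta$;

(ii) at each zero of $\phi_0$ the symbol $\hat h(\eta)$ is holomorphic in the tube, and $\hat f$ is congruent modulo $I$ to a symbol $\tilde f(\eta)$ holomorphic in the tube.

These conditions have the form required in Lemma 3. For $\hat g$ in (i) take $T(b)=g^0+\iota(g-g^0+b)$. In (ii), adding $\ep^m\beta$ to $\hat h$ adds $-\ep^m\beta\phi_1/\phi_0+O(\ep^{m+1})$ to $\hat g$. So the bundle $\cN$ for $\hat g$ consists of sections of $L$ with poles bounded by the zeros of $\phi_0$. It is isomorphic to $\cO(n-1)$, and by (\ref{gu}) {\it the functions $g_{u_i}$ are a basis of its global sections}. This is the dimension count of \cite{O}. The bundle for $\hat f$ is $L$, which has no global sections. Hence an admissible $\hat g$ exists, and it determines a unique admissible $\hat f$. We fix such a pair.

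\medskip
{\bf Proposition 1.} There is a deformation $\bu_t=K$ for which $\hat g,\hat f$ satisfy (\ref{lax}).

{\bf Proof.} Denote the left hand side of (\ref{lax}) by $E$. By (\ref{lax0}), $E=O(\ep)$ for any deformation. Suppose that $K$ has been chosen so that $E=\ep^mE_m+O(\ep^{m+1})$. We claim that $E_m$ is a global section of $\cN\otimes\cA_{m+1}$. This is clear on the main chart. At the zeros of $\Delta$ we have $E\in\fg$ by Lemma 4.

At a zero of $\phi_0$ define, for $a\in I$,
$$\Phi(a)=\ep D_ta+a\star\hat f\pmod I.$$
Then $\Phi(b\star a)=b\star\Phi(a)$, and $\Phi$ is unchanged if $\hat f$ is replaced by $\tilde f$. We have
$$\Phi(\eta-\hat g)=-\ep E,\qquad \Phi(\xi-\hat h)=-\ep\tilde E,\qquad \tilde E=D_t\hat h-D_y\tilde f+\{\hat h,\tilde f\}.$$
By (\ref{trans}), $E\equiv M\star\tilde E$ modulo $I$. Hence $\tilde E=O(\ep^m)$ and $E_m=-g_\xi\tilde E_m$. Since $\tilde E$ is holomorphic in the tube, the claim follows.

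Thus $E_m=-\sum K^i_mg_{u_i}$ with $K^i_m\in\cA_{m+1}$. Adding $\ep^mK_m$ to $K$ gives $E=O(\ep^{m+1})$, and we conclude by induction. $\square$

\section{Deformation of the reductions}

We now use series in the fields $R$, keeping the branches chosen in Section 2. The tubes and the main chart may be made smaller.

\medskip
{\bf Lemma 5.} Let $D_x,D_t$ be commuting deformations of the flows (\ref{red}). Suppose that admissible series $G$ over $g(\xi,U)$ and $F$ over $f(\xi,U)$ satisfy (\ref{lax}). Then some series $\hat U=U+O(\ep)$ solves $\bu_t=K$.

{\bf Proof.} Substitution of $\hat U$ for $\bu$ commutes with $\star$ and preserves $L$. Hence $\hat g(\hat U)$ and $\hat f(\hat U)$ are admissible. If $G-\hat g(\hat U)=O(\ep^m)$, then by Lemma 3 its coefficient of $\ep^m$ is $\sum U^i_mg_{u_i}$. It is removed by adding $\ep^mU_m$ to $\hat U$. So we can achieve $G=\hat g(\hat U)$, and then $F=\hat f(\hat U)$ by uniqueness.

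Comparing (\ref{lax}) for $G,F$ with Proposition 1, we see that the linearization of $\hat g$ annihilates $Y=D_t\hat U-K(\hat U)$. A first nonzero coefficient $Y_m$ would satisfy $\sum Y_m^ig_{u_i}=0$. Hence $Y=0$. $\square$

\medskip
{\bf Proposition 2.} The deformation of Proposition 1 inherits all reductions.

{\bf Proof.} We quantize a solution $Z$ of the equations $V_iZ=0$ and define the flows by Lax equations for it. Work near a point $R^0$, take $\bu^0=U(R^0)$, and add tubes about $\zeta_1,\dots,\zeta_N$, each with a fixed branch of $P$.

\smallskip
{\it Step 1. The function $Z$.} At $R=R^0$ remove from the sphere a smaller closed disc about each $\zeta_i$ and each zero of $\phi_0$. Transport the rest by the commuting flows of the $V_i$. The resulting set, with the zeros of $\Delta$ deleted, is our main chart. Define $Z$ on it by $V_iZ=0$ and $Z=\xi$ at $R^0$. Then $Z$ has the same monodromy as $\xi$, and $Z_\xi\ne0$.

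At a zero of $\Delta$ we have $v_i\pa_\xi\in z^r\cO\,\pa_z$, so the flows move $z$ by a multiple of $z^r$. Hence $Z-\xi\in L$ there, and $Z_\xi$ is a holomorphic unit.

At a zero of $\phi_0$ the $V_i$ are holomorphic, since $V_i\eta=v_i\mu^i$. So the tube has a coordinate $\theta$ with $V_i\theta=0$. On the overlap $Z=\chi(\theta)$, where $\chi$ does not depend on $R$.

At $\zeta_i$ the fields $(\xi-\xi_i)V_i$ and $V_j$, $j\ne i$, are holomorphic and independent, because $w_i\ne0$. By Lemma 2 they have a common first integral $\Lambda$ with $d\Lambda\ne0$. On $\xi=\xi_i$ we get $\Lambda_\xi=0$ and $\pa_j\Lambda=0$ for $j\ne i$, so $\pa_i\Lambda\ne0$. Thus $\Lambda_\xi=-\pa_i\Lambda/v_i$ has a simple zero. On the overlap $\Lambda=\chi_i(Z)$, where $\chi_i(\xi)=\Lambda(\xi,R^0)$ and $\chi_i'(Z)\ne0$.

\smallskip
{\it Step 2. Its quantization.} We impose the following conditions on a series $\hat Z$ over $Z$.

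($\alpha$) At each zero of $\Delta$, $\hat Z\in\xi+\fg$.

($\beta$) At $\zeta_i$, the symbol $\chi_i(\hat Z)$ is holomorphic in the tube. It is defined by the Cauchy integral of $\chi_i(\tau)(\tau-\hat Z)^{-1}$ over a small circle about $Z$, with the inverse taken in the sense of $\star$. One recovers $\hat Z$ by applying the local inverse of $\chi_i$ in the same way.

($\gamma$) At a zero of $\phi_0$, treat $\theta$ as a central variable and let $J$ be the left ideal generated by $\chi(\theta)-\hat Z$. By division it has a unique generator $\xi-p_0(\theta)$. We require that $p_0$ be holomorphic in the tube.

At leading order, a change of $\chi_i(\hat Z)$ by $\ep^m\beta$ changes $\hat Z$ by $\ep^m\beta Z_\xi/\Lambda_\xi$. The same change of $p_0$ changes $\hat Z$ by $-\ep^m\beta Z_\xi$. So Lemma 3 applies, with the bundle $\cN'$ whose sections are $Z_\xi$ times sections of $L$ with at most simple poles at the $\zeta_i$. We have $\cN'\cong\cO(N-1)$. By Lemma 1 the functions $\pa_iZ=-v_iZ_\xi$ are a basis of its global sections. Fix a series $\hat Z$ satisfying ($\alpha$)--($\gamma$).

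Lemma 3 with the bundle $L$ now gives series $G$ over $g$ and $F$ over $f$ with the following properties. They satisfy (i) and are holomorphic in the tubes about the $\zeta_i$. At each zero of $\phi_0$ they are congruent modulo $J$ to symbols $p_1(\theta)$ and $p_2(\theta)$ holomorphic in the tube. Note that $p_j=P_j+O(\ep)$.

\smallskip
{\it Step 3. The flows.} We claim that (\ref{red}) can be deformed so that
\begin{equation}\label{flows}
D_x\hat Z=\{G,\hat Z\},\qquad D_t\hat Z=\{F,\hat Z\}.
\end{equation}
Put $E=D_x\hat Z-\{G,\hat Z\}$. It is $O(\ep)$ because $V_iZ=0$. As in Proposition 1, it is enough to show that its first nonzero coefficient $E_m$ is a global section of $\cN'\otimes\cA_{m+1}$.

At the zeros of $\Delta$ this follows from Lemma 4. At $\zeta_i$ apply the derivation $D_x-\{G,\cdot\}$ to $\chi_i(\hat Z)$. The result is holomorphic in the tube, and its first coefficient is $\chi_i'(Z)E_m=\Lambda_\xi E_m/Z_\xi$. At a zero of $\phi_0$ use $\Phi(a)=\ep D_xa+a\star G$ modulo $J$. Then
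$$\Phi(\chi-\hat Z)=-\ep E,\qquad\Phi(\xi-p_0)=-\ep(D_xp_0-D_yp_1).$$
The two generators differ by a left factor equal to $-Z_\xi+O(\ep)$ on the curve $Z=\chi(\theta)$. So $E_m/Z_\xi$ is holomorphic in the tube.

This proves the claim for $D_x$, and $D_t$ is treated in the same way. The last calculation also shows that (\ref{flows}) implies $D_xp_0=D_yp_1$ and $D_tp_0=D_yp_2$.

\smallskip
{\it Step 4. Commutativity.} At a zero of $\phi_0$ introduce a formal exponential $\psi$ with
$$\ep D_y\psi=p_0\psi,\qquad \ep D_x\psi=p_1\psi,\qquad \ep D_t\psi=p_2\psi.$$
By Step 3, both $D_x$ and $D_t$ commute with $D_y$ on expressions $b(\theta)\psi$. Symbols act on such expressions by the usual WKB rule. Namely, for a polynomial $a$ the Weyl ordered operator $a(\ep D_y,\ep D_x)$ produces at each order in $\ep$ finitely many derivatives of $a$ at $(P_0,P_1)$. The same formula defines the action of any symbol. In particular $a\psi=(a(P_0,P_1)+O(\ep))\psi$.

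The ideal $J$ annihilates $\psi$, so $G\psi=p_1\psi$ and $F\psi=p_2\psi$. Apply $D_t$ to the first equation and $D_x$ to the second, and subtract. For $H=D_tG-D_xF+\{G,F\}$ we obtain
$$H\psi=(D_tp_1-D_xp_2)\psi.$$
So a first nonzero coefficient of $H$ would be holomorphic at the zeros of $\phi_0$. It would also be holomorphic at the $\zeta_i$, and would lie in $L$ at the zeros of $\Delta$ by Lemma 4. Since $L$ has no global sections, $H=0$.

Now (\ref{flows}) gives $[D_t,D_x]\hat Z=\{H,\hat Z\}=0$. The $\pa_iZ$ are linearly independent, so $[D_t,D_x]R=0$.

\smallskip
{\it Step 5. Condition (ii).} Since $\eta$ is a coordinate in the tube, there are symbols $\hat h(\eta),\tilde f(\eta)$, holomorphic in the tube, with $\hat h\psi=p_0\psi$ and $\tilde f\psi=p_2\psi$. On the overlap consider the symbols in $\xi,\eta$ that annihilate $\psi$. They include $\eta-G$ and no nonzero symbol in $\xi$ alone. Hence they form the left ideal generated by $\eta-G$. This ideal therefore contains $\xi-\hat h$ and $F-\tilde f$. So $G,F$ are admissible, and Lemma 5 completes the proof. $\square$
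\medskip

The same argument applies directly to the KP equation
\begin{equation}\label{kp}
u_x=2w_y,\qquad 2u_t=3w_x+6uu_y+\tfrac12\ep^2u_{yyy}.
\end{equation}
It is (\ref{lax}) for $g=\xi^2+2u$ and $f=\xi^3+3u\xi+3w$. The next statement was observed in \cite{FM} on the basis of computations at low orders. A related recursion in $\ep$, for individual solutions of KP, appears in \cite{TT}.

\medskip
{\bf Proposition 3.} The KP equation inherits, to all orders, every reduction of its dispersionless limit with distinct $\mu^i$ and $\pa_iu\ne0$.

{\bf Proof.} Take $\zeta=\xi$. Let $L$ be the sheaf of holomorphic functions vanishing at infinity, and let $\fg$ consist of the symbols with coefficients in $L$ near infinity. Here $v_i=\pa_iu/(\xi_i-\xi)$ with $\xi_i=\mu^i/2$. The only tubes are those about infinity and the $\xi_i$. Steps 1 and 2 give $\hat Z=\xi+O(1/\xi)$ satisfying ($\beta$).

Let $G,F$ be the polynomial parts of the $\star$-polynomials $g^0(\hat Z),f^0(\hat Z)$, and let $G_-,F_-\in\fg$ be the remainders. Since $V_ig,V_if\in L$, we have $G=g$ and $F=f$ modulo $\ep$. Also $\{G,\hat Z\}=-\{G_-,\hat Z\}\in\fg$, and similarly for $F$. So Step 3 gives flows satisfying (\ref{flows}).

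It follows that $H=\{G_-,F_-\}-D_tG_-+D_xF_-$. This is a polynomial in $\xi$ vanishing at infinity, so $H=0$ and the flows commute. Finally, $G=\xi^2+2\hat u$ and $F=\xi^3+3\hat u\xi+3\hat w$ for some series $\hat u,\hat w$. The equation $H=0$ is (\ref{kp}) for these series. $\square$

\section{The dispersion relation}

We no longer assume (a). Write $Q'$ for the gradient of $Q$ in $k$. For a homogeneous polynomial $S(k)$ put
$$\Theta_S=\frac{S(\ell)}{Q'(\ell)\cdot\ell_{\xi\xi}}.$$

{\bf Lemma 6.} If $S$ has degree $n+2$ and $\Theta_S$ is a nonzero constant, then (a) holds.

{\bf Proof.} We have $\ell=\phi/\phi_0$, $\pa_\xi=(W\phi_0)^{-1}\pa_\zeta$ and $Q'(\phi)\cdot\phi=Q'(\phi)\cdot\phi_\zeta=0$. Therefore
$$W^{-2}=\frac{S(\phi)}{\Theta_S\;Q'(\phi)\cdot\phi_{\zeta\zeta}}.$$
So $W^{-2}$ is a rational section of $\cO(2n+4)$. It is holomorphic outside $\Delta=0$ by (H1). At the zeros of $\Delta$ the denominator does not vanish by (H3). $\square$

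\medskip
{\bf Proposition 4.} The dispersion relation of any quantization is (\ref{law}) with $c=1$. In particular $Q_1=0$ and $\Theta_{Q_2}=-1/24$.

{\bf Proof.} By homogeneity we may take $\kappa=1$. Put $[a]=(a(\xi+\ep/2)-a(\xi-\ep/2))/\ep$. Linearize (\ref{lax}) at a constant $\bu$, on a solution of the linearized system proportional to $\exp(y+k_1x+k_2t)$. This gives
$$(k_2-[f])\,\delta\hat g=(k_1-[g])\,\delta\hat f.$$
Fix a generic $\xi_*$ and take $k_1=[g](\xi_*)$. Let $k_2=f_\xi(\xi_*)+O(\ep)$ be the corresponding simple root of $\cQ(1,k_1,k_2)$, with null vector $\be+O(\ep)$. The leading term of $\delta\hat g$ is $\pa_\be g$. By Lemma 1 its value at $\xi_*$ is a nonzero multiple of $g_{\xi\xi}(\xi_*)\ne0$. Hence $k_2=[f](\xi_*)$, that is, $\cQ([P])=0$. It remains to expand $[P]=\ell+\ep^2\ell_{\xi\xi}/24+\dots$ $\square$
\medskip

For vectors with zero first component let $a\wedge b=a_1b_2-a_2b_1$. The next lemma concerns short waves on a slowly varying background. In $1+1$ dimensions such waves have been used to study integrability in \cite{Ka}.

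\medskip
{\bf Lemma 7.} If a deformation inherits a reduction, then there is a vector $k=(\kappa,k_1,k_2)$ such that $k/\kappa=\ell_1+O(\ep\kappa)$ is a power series in $\ep\kappa$ with coefficients depending on $R$, and
\begin{equation}\label{eik}
\cQ(k)=0,\qquad(\ell_i-k_\kappa)\wedge\pa_ik=0,\quad i=1,\dots,N.
\end{equation}

{\bf Proof.} Let $X,Y$ be the linearizations of the deformed $x$- and $t$-flows. They are matrix differential operators in $D_y$, and
$$D_tX-D_xY+[X,Y]=0.$$
Write $\kappa$ for the symbol of $D_y$, and grade operators by the number of differentiations in their coefficients.

The parts of degree zero of $X,Y$ are commuting matrices. Since the $\ell_i$ are distinct, both are diagonalized by a matrix $1+O(\ep\kappa)$. Let $k_1,k_2$ be their first eigenvalues. At constant $R$, the linearization of $\hat U$ takes the corresponding exponential solution to a solution of the linearized deformation with amplitude $\pa_1U+O(\ep)\ne0$. Hence $\cQ(k)=0$.

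Now make the gauge transformation by the operator whose symbol is the diagonalizing matrix. It preserves the displayed equation. Take the $(1,1)$ entry of its part of degree one. A matrix commutator with a diagonal matrix has zero diagonal, so we get
$$\sum_iR^i_y\big((\lambda^i-\pa_\kappa k_2)\,\pa_ik_1-(\mu^i-\pa_\kappa k_1)\,\pa_ik_2\big)=0.\qquad\square$$

\medskip
{\bf Proposition 5.} Suppose that two deformations of an integrable system inherit all two-component reductions, and that $\cQ-\tilde\cQ=\ep^mS+O(\ep^{m+1})$ with $S\ne0$. Then $m=2$, and $\Theta=\Theta_S$ is a nonzero constant.

{\bf Proof.} We have $S(\ell)\not\equiv0$, since $S$ has degree less than $n$ in $k_2$. Take a two-component reduction with generic $\bu,\zeta_1,\zeta_2,\pa_1\zeta_1$ at the initial point. Differentiating (\ref{ker}) in $\xi$ at $\xi_1$ gives
$$\pa_1\ell_1\equiv\tfrac12w_1\ell_{\xi\xi}(\xi_1)\pmod{\ell_\xi(\xi_1)}.$$
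So $Q'(\ell_1)\cdot\pa_1\ell_1\ne0$. Also $(\ell_2-\ell_1)\wedge\pa_1\ell_1\ne0$, because $\zeta_2$ and $\pa_1\zeta_1$ are generic.

Let $k,\tilde k$ be given by Lemma 7 for the two deformations. They differ since $S(\ell_1)\ne0$. Write $k-\tilde k=\ep^j\kappa^{j+1}q+O(\ep^{j+1})$ with $q\not\equiv0$. Subtracting the second equations in (\ref{eik}) gives
\begin{equation}\label{diff}
(\ell_i-\ell_1)\wedge\pa_iq=(j+1)\,q\wedge\pa_i\ell_1,\qquad i=1,2.
\end{equation}
For $i=1$ this says that $q=\gamma\,\pa_1\ell_1$ for some function $\gamma$. The lowest terms of $\cQ(k)-\tilde\cQ(\tilde k)=0$ then give
$$j=m,\qquad\gamma w_1=-2\Theta(\xi_1).$$
By (\ref{gt}) and its analog for $\pa_1\ell_2$, we have $\pa_2\pa_1\ell_1\equiv-\Gamma\pa_1\ell_1$ modulo $\ell_2-\ell_1$. So (\ref{diff}) for $i=2$ becomes $\pa_2\gamma=-m\Gamma\gamma$. Combining this with the first two relations in (\ref{gt}), we obtain
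\begin{equation}\label{key}
\pa_\be\Theta+v\,\Theta_\xi=(2-m)\,v_\xi\,\Theta
\end{equation}
at $\zeta=\zeta_1$. Here $\be$ and $v$ are those of Lemma 1 for $\zeta_*=\zeta_2$.

Equation (\ref{key}) involves only $\bu,\zeta_1,\zeta_2$, which are generic. So it is an identity in $\zeta$, and we may let $\zeta$ tend to $\zeta_2$. The double pole gives $m=2$. The simple pole then gives $\Theta_\xi(\zeta_2)=0$, so $\Theta_\xi\equiv0$. Finally $\pa_\be\Theta=0$ for all generic $\zeta_2$. These vectors $\be$ span $\mathbb C^n$, since $\mu A+B$ has distinct eigenvalues for generic $\mu$. Hence $\Theta$ is constant. $\square$

\medskip
{\bf Proof of the Theorem.} Assume (a). Propositions 1 and 2 give a quantization which inherits all reductions, and it is dispersive by Proposition 4. Thus (a) implies (b) and (c). Clearly (c) implies (d). Proposition 4 and Lemma 6 show that (b) implies (a).

Given a deformation as in (d), compare it with the undeformed system by Proposition 5. We find that $Q_1=0$ and that $\Theta_{Q_2}$ is a nonzero constant. Lemma 6 gives (a).

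Now compare the given deformation with that of Proposition 1, in which $\ep$ is replaced by $c\ep$ with $c^2=-24\Theta_{Q_2}$. The two polynomials $\cQ$ agree modulo $\ep^3$, so by Proposition 5 they coincide. This proves (\ref{law}). $\square$

\section{Two-component systems}

Ferapontov and Khusnutdinova \cite{FK2} proved that a two-component system is integrable if and only if it has a pseudopotential. (For linearly degenerate systems their pseudopotentials fail our requirement that $g_{u_1},g_{u_2}$ be independent. These systems are also excluded in \cite{FMN}.) Odesskii \cite{O} proved that the general integrable system is the one in Example 1. The following version of his argument covers the special systems as well, without listing them.

\medskip
{\bf Proposition 6.} If $n=2$, then every pseudopotential is hypergeometric.

{\bf Proof.} Take $\zeta=g_{u_2}/g_{u_1}$ as the parameter, and denote $\zeta$-derivatives by primes. The equation $(1,\zeta)(k_2-k_1A-k_0B)=0$ has two components $\sigma_i\cdot k=0$, where $\sigma_1,\sigma_2$ are triples of linear forms. The vector $\phi=\sigma_1\times\sigma_2$ never vanishes, since the conic $Q=0$ contains no line. So $\phi$ is a quadratic parametrization of the conic, and $\det(\phi,\phi',\phi'')$ is nonzero and independent of $\zeta$. By (\ref{rows}) we can write locally
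$$P_\zeta=W\phi,\qquad P_{u_i}=W\rho_i,\qquad\phi\times\rho_i=\Delta\sigma_i,$$
where $\Delta=\phi_0g_{u_1}/W\not\equiv0$. We must show that $\Delta$ and the $\rho_i$ are forms.

The triples of linear forms orthogonal to $\phi$ make up a two-dimensional space. It consists of the vectors $\phi\times(\gamma\phi''-2\gamma'\phi')$ with $\gamma$ linear, since these have zero second derivative. Hence
$$\rho_i=\alpha_i\phi+\Delta(\gamma_i\phi''-2\gamma_i'\phi')$$
with independent linear forms $\gamma_1,\gamma_2$ and some functions $\alpha_i$.

Expand $\phi_{u_i}=a_i\phi+b_i\phi'+c_i\phi''$. The coefficients are polynomials in $\zeta$. Put $\Omega=\Delta'+\Delta W'/W$. The components of the identity $(W\phi)_{u_i}=(W\rho_i)'$ along $\phi''$ and $\phi'$ are
$$c_i=\Omega\gamma_i-\Delta\gamma_i',\qquad b_i=\alpha_i-2\Omega\gamma_i'.$$
The determinant $\gamma_1\gamma_2'-\gamma_2\gamma_1'$ is nonzero and independent of $\zeta$. So $\Delta,\Omega,\alpha_i$ are polynomials, and $W'/W$ has poles only at zeros of $\Delta$. Interchanging $u_1$ and $u_2$ replaces $\zeta,W,\rho_i,\Delta$ by $1/\zeta$, $\zeta^4W$, $\rho_i/\zeta^4$, $\Delta/\zeta^5$, up to signs and numbering. This gives the same conclusions at infinity and proves (H1), (H2).

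The form $\Delta$ is the greatest common divisor of the components of the $\phi\times\rho_i$. So it is unaffected by a linear change of $y,x,t$, and we may assume that it is prime to $\phi_0$. We have $\nabla_iP=g_{u_1}(0,\sigma_{i2},-\sigma_{i1})$. Thus $\nabla_1\nabla_2P=\nabla_2\nabla_1P$ is a linear system for the two functions $\nabla_i\log g_{u_1}$, with determinant $\pm\phi_0$. They are therefore holomorphic where $\phi_0\ne0$. So is $\nabla_i\log(W\phi_0)=(\rho_{i0}/\phi_0)'$, and hence so is $\nabla_i\log\Delta$. A smooth conic has no flexes, and (H3) follows. $\square$
\medskip

Thus the Theorem applies to every two-component system with a pseudopotential and an irreducible dispersion conic.

\medskip
{\bf Proposition 7.} The general integrable two-component system, with exponents $s_1+\dots+s_5=4$, has a dispersive deformation inheriting its reductions for exactly 18 unordered sets of exponents.

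{\bf Proof.} By Example 1 and the Theorem, the condition is that $(2s_1,\dots,2s_5)$ be a partition of 8 into at most five parts. There are 22 partitions of 8, and four of them have more than five parts. $\square$

\medskip
{\bf Example 2.} Consider the system
$$u_x=w_y-uu_y,\qquad u_t=w_x+(1-s)(wu_y-uw_y).$$
It is the dispersionless modified KP equation for $s=0$ and the dispersionless BKP equation for $s=1/2$. After a generic linear change of $y,x,t$ it has the form (\ref{sys}). Substitution into (\ref{lax0}) shows that it has the pseudopotential given by
$$P_\zeta=\zeta^{-s}\big(1,\ \zeta+(1-s)u,\ \zeta^2+(2-s)u\zeta+(1-s)w\big),$$
$$P_u=\zeta^{1-s}(0,1,\zeta),\qquad P_w=\zeta^{1-s}(0,0,1).$$
So it is integrable for every $s$, and $W^{-2}=\zeta^{2s}$. It has a dispersive deformation inheriting its reductions exactly when $s\in\{0,\frac12,1,\dots,4\}$. Any other value, for instance $s=1/3$, gives a counterexample to the conjecture of \cite{FM}.

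\section{Discussion}

Condition (a) makes the components of $dP$ meromorphic differentials on the curve $Y^2=W^{-2}$. For $n=2$ this curve has at most four branch points, so it is reducible, rational or elliptic. Formula (\ref{law}) is a degenerate dispersion law of the kind found by Zakharov and Schulman \cite{ZS}. Here it follows from the inheritance of two-component reductions alone.

Three questions are left open. First, our deformations are formal series, and we do not know which of them are Miura equivalent to differential or difference equations of finite order. Second, we have not classified the deformations with a given dispersion relation. They need not be unique, as the Veselov--Novikov equation and its modified version show \cite{FMN}. In particular, the Theorem says nothing about purely nonlinear corrections with $\cQ=Q$, except that they are never quantizations. Third, one would like a criterion for dispersion curves of positive genus, such as the elliptic systems of \cite{O}. The calculation leading to (\ref{key}) is local on the curve, but Lemma 3 would require the vanishing of the cohomology of the corresponding line bundles.

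\end{document}
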